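# A Constant-Factor Approximation for Bulk-Robust Paths in Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Links in a network often fail together. In the bulk-robust path problem we are given a graph with edge costs, two vertices $s$ and $t$, and a list of failure scenarios, each consisting of at most $k$ edges. The task is to buy a cheapest subgraph in which $s$ reaches $t$ under every scenario. Constant factors were known for undirected graphs when $k=2$ or the graph is planar. To our knowledge, none was known for directed graphs for any $k\ge 2$.

We give a deterministic polynomial-time $2^{O(k^2)}$-approximation for all directed graphs. Its main ingredient is a structure theorem: the minimal $s$–$t$ cuts of size $k$ can be partitioned into $2^{O(k^2)}$ classes, each of which behaves like a family of minimum cuts. The number of classes does not depend on the graph.

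We also show that, for every fixed $k\geq 14$, approximation within a factor $2^{\Omega(k)}$ is NP-hard.

## 1 Introduction

Road, power and communication networks must remain usable when some of their links fail. Classical survivable network design protects against every set of $k$ failures. Real failures are less uniform. A flood closes several particular roads, and a damaged duct cuts all the fibres inside it. A planner who knows these patterns should have to pay only for protection against them.

Adjiashvili, Stiller and Zenklusen [ASZ15] introduced *bulk-robustness* to model this situation. The input lists the sets of edges that may fail together, and the largest size $k$ of such a set is called the *width*. For connecting one pair of vertices in an undirected graph, they obtained an $O(k^2\log n)$-approximation, and a $13$-approximation when $k=2$. Adjiashvili [Adj15] obtained an $O(k^2)$-approximation for undirected planar graphs.

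Many networks are directed, and there the problem is very hard to approximate when the width is unrestricted [ASZ15]. The undirected algorithms rely on replacing a forest of new edges by paths of at most twice the cost, a step that fails in directed graphs. This leaves a basic question: does every fixed width admit a constant-factor approximation in directed graphs? We show that it does.

### 1.1 Our Contribution

Graphs are directed unless stated otherwise, and may have parallel edges.

**Definition 1.1 (Bulk-robust path).** The input is a graph $G=(V,E)$, costs $c\in\mathbb{Q}_{\ge0}^E$, distinct vertices $s,t$, and a nonempty list $\Omega$ of *scenarios* $F\subseteq E$, each with $|F|\le k$. A set $H\subseteq E$ is *feasible* if $H\setminus F$ contains an $s$–$t$ path for every $F\in\Omega$. The goal is to find a feasible set of minimum cost.

We assume that $k\ge1$ and that $E$ is feasible. Let $\delta^+(X)$ denote the set of edges leaving a vertex set $X$. The natural relaxation is

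$$
\mathrm{LP}=\min\bigl\{\,c\cdot x \;:\; x\ge 0,\ \ x(\delta^+(X)\setminus F)\ge 1 \text{ for all } F\in\Omega \text{ and all } X \text{ with } s\in X,\ t\notin X\,\bigr\}.
$$

It can be solved in polynomial time by writing one unit flow for each scenario. Put

$$N_k=(48k\cdot 8^k)^k=2^{O(k^2)}.$$

**Theorem 1.** *There is a deterministic polynomial-time algorithm that finds a feasible solution of cost at most $(1+k^5N_k)\cdot\mathrm{LP}$. The exponent in the running time does not depend on $k$.*

**Structure of minimal cuts.** Let $H$ be a graph with an $s$–$t$ path. By a *cut* of $H$ we always mean an inclusion-minimal set $F$ of edges such that $H\setminus F$ has no $s$–$t$ path. In $H\setminus F$, let $S_F$ be the set of vertices reachable from $s$, and let $T_F$ be the set of vertices that reach $t$.

**Definition 1.2 (Strand, frame).** A *strand* of a family $\mathcal C$ of cuts is a sequence of distinct edges of $H$ with the following property. Every $F\in\mathcal C$ contains exactly one edge of the sequence, all earlier edges have both ends in $S_F$, and all later edges have both ends in $T_F$. A *frame of order $r$* is a collection of $r$ pairwise edge-disjoint strands.

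Consecutive edges of a strand need not share a vertex.

**Theorem 2.** *Any family $\mathcal C$ of cuts of size $k$ can be partitioned into at most $N_k$ classes, each having a frame of order $k$. The classes and frames can be computed in time polynomial in the sizes of $H$ and $\mathcal C$.*

**Hardness.** The ratio in Theorem 1 cannot be made subexponential in $k$.

**Theorem 3.** *There is an $\varepsilon>0$ such that, for every fixed $k\ge14$, it is NP-hard to approximate the bulk-robust path problem of width $k$ within a factor $2^{\varepsilon k}$, even in acyclic graphs.*

**Corollaries for other failure models.** Standard reductions to Theorem 1 give the following two results.

**Corollary 1.** *The bulk-robust path problem has a polynomial-time $2^{O(k^2)}$-approximation in both directed and undirected graphs, even if scenarios may contain vertices as well as edges.*

In the *$(p,q)$-flexible $s$–$t$ problem*, each edge is safe or unsafe. A solution must retain $p$ edge-disjoint $s$–$t$ paths after any $q$ or fewer unsafe edges fail. A *$k$-fault-tolerant reachability preserver* for $(s,t)$ is a subgraph that survives every set of at most $k$ edge failures that $G$ itself survives.

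**Corollary 2.** *In both directed and undirected graphs, the $(p,q)$-flexible $s$–$t$ problem has a $2^{O((p+q)^2)}$-approximation in time $|E|^{O(p+q)}$. A minimum-cost $k$-fault-tolerant reachability preserver for $(s,t)$ can be approximated within $2^{O(k^2)}$ in time $|E|^{O(k)}$.*

**Corollary for flow-augmentation.** For $J\subseteq V\times V$, let $H+J$ be obtained from $H$ by adding the pairs in $J$ as edges that cannot be deleted. Theorem 2 gives the following.

**Corollary 3.** *For every $H,s,t,k$ there are at most $kN_k$ sets $J\subseteq V\times V$ such that every cut of size at most $k$ is a minimum $s$–$t$ cut of $H+J$ for at least one of them.*

### 1.2 Related Works

**Non-uniform failures.** Chekuri and Jain [CJ24] gave polylogarithmic approximations for undirected bulk-robust network design with many terminal pairs and fixed width. They also studied the conjecture that flexible connectivity has a constant-factor approximation for fixed $p$ and $q$. They proved it for one pair in undirected graphs when $p+q>pq/2$. Corollary 2 covers one pair for all $p,q$, and also in directed graphs. Earlier directed results treat $p=1$ or $q=1$ [Adj13, AHMS20].

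Dinitz, Koranteng, Kortsarz and Nutov [DKKN23] used important separators to obtain a $2^{O(k^2)}$-approximation for the preserver problem of Corollary 2 in undirected graphs. We obtain a ratio of the same form for directed graphs and arbitrary scenarios.

Our algorithm uses the augmentation framework of [ASZ15]. As in [Adj15], it assigns each scenario to one type of connection that carries a large share of its fractional flow.

**Fault-tolerant reachability.** We use the in-degree bound of Baswana, Choudhary and Roditty [BCR18] for single-source preservers. For two failures, Chakraborty, Chatterjee and Choudhary [CCC22] describe a surviving route as a prefix of one of two strands, a coupling path, and a suffix of a strand. They retain only the coupling paths that are not dominated by others; see also [Cha25, Chapter 2]. Lemmas 2.1 and 3.4 use this technique with any number of strands.

**Flow-augmentation.** Kim, Kratsch, Pilipczuk and Wahlström [KKPW22] introduced the idea of adding edges so that a minimal directed cut becomes a minimum cut. Their deterministic theorem is Corollary 3 with $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ sets. Anand, Saranurak and Wang [ASW26] recently gave a rooted version.

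Our rounding pays once for each class, so it is essential to remove the dependence on $n$. Corollary 3 improves the number of sets but not the time to find them. The algorithm of [KKPW22] is fixed-parameter tractable, whereas ours needs the list of cuts.

**Hardness.** Evidence that the dependence on $k$ must be exponential already appears in [ASZ15]. Theorem 3 gives NP-hardness for fixed $k$. Its proof uses the induced-matching technique of [Lae14, LCLZ22].

### 1.3 Technical Overview

**Rounding.** We protect against subsets of the scenarios in order of increasing size. In phase $r$, the subsets that still disconnect $t$ from $s$ are minimal cuts of size $r$ in the current solution.

Suppose these cuts have a frame of order $r$. Any route around such a cut leaves a prefix of one strand and enters a suffix of another, or of the same one. Hence some pair of strands carries a $1/r^2$ share of the cut's fractional flow. For a fixed pair, the prefixes are nested and so are the suffixes. Such demands can be served by a single shortest-path computation, with no further loss.

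**Why strands are not paths.** Consider two parallel $s$–$t$ paths with one-way rungs from the first to the second. Each rung forms a cut together with one edge from each path. No $s$–$t$ path contains two rungs, but the rungs, listed in order, form a strand.

**Building a frame.** Given some strands, we use nested demands again to find an $s$–$t$ path $P$ that avoids their edges. The path may use auxiliary edges, but every cut still meets it in a real edge. If every cut meets $P$ only once, these edges form a new strand.

Otherwise we associate with each cut the interval of $P$ between its first and last edge on $P$. The bound of [BCR18] limits how deeply these intervals can nest, in a sense made precise in Section 3.3. After coloring the cuts with $2^{O(k)}$ colors, each color splits into groups that do not interfere with one another, and the intervals in each group share a point.

A second use of [BCR18] splits the problem at that point into two smaller ones. Each split costs a factor $2^{O(k)}$ and produces one more strand. The total is therefore $2^{O(k^2)}$.

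### 1.4 Organization

Section 2 treats nested demands. Section 3 proves Theorem 2, and Section 4 derives Theorem 1. Section 5 proves the hardness result, Section 6 proves the corollaries, and Section 7 lists open problems. The appendix contains pseudocode.

## 2 Serving Nested Demands

This section develops a subroutine that we use in both the structure theorem and the rounding.

Let $G'$ be a graph on $V$. A *demand* is a pair $(A,B)$ of vertex sets with $s\in A$ and $t\in B$. An edge set *serves* the demand if it contains a path from $A$ to $B$. A vertex set $X$ *separates* the demand if $A\subseteq X$ and $B\cap X=\varnothing$. A family of demands is *nested* if its sets $A$ form a chain under inclusion, and so do its sets $B$.

**Lemma 2.1.** *Given a nonempty nested family, we can compute in polynomial time a set of auxiliary edges, called* links, *with the following properties.*

1. *If $s\in X$, $t\notin X$, and no link leaves $X$, then $X$ separates some demand.*
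2. *If an $s$–$t$ path consists of links and edges of $G'$, then its edges from $G'$ serve all demands.*
3. *If $\varphi:V\to\{0,1,2\}$ equals $0$ on $A$ and $2$ on $B$ for some demand $(A,B)$, then $\varphi(v)\le\varphi(u)$ for every link $(u,v)$.*

*Proof.* Remove repeated demands. Also remove $(A',B')$ whenever another demand $(A,B)$ has $A\subseteq A'$ and $B\subseteq B'$. It suffices to prove the three properties for the remaining demands. They can be listed as $(A_1,B_1),\dots,(A_\ell,B_\ell)$ with

$$A_1\subset\dots\subset A_\ell,\qquad B_1\supset\dots\supset B_\ell .$$

Put $B_0=\{s\}$ and $A_{\ell+1}=\{t\}$. For $0\le g\le\ell$, add a link of *index* $g$ from every vertex of $B_g$ to every vertex of $A_{g+1}$.

For (1), let $g$ be the largest index such that $B_g$ meets $X$. Then $A_{g+1}\subseteq X$, so $g<\ell$. By the choice of $g$, the set $X$ separates $(A_{g+1},B_{g+1})$.

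For (2), fix $1\le h\le\ell$. Let $v$ be the tail of the first link of index at least $h$ on the path, or $t$ if there is none. Then $v\in B_h$. Let $u$ be the head of the last link before $v$, or $s$ if there is none. Such a link has index below $h$, so $u\in A_h$. The subpath from $u$ to $v$ has no link and serves $(A_h,B_h)$.

For (3), let the demand be $(A_h,B_h)$. A link of index below $h$ has its head in $A_h$. Every other link has its tail in $B_h$. ∎

**Lemma 2.2.** *Let $y\ge0$ be a vector on the edges of $G'$. Suppose that $y(\delta^+(X))\ge1$ whenever $X$ separates a demand of a given nested family. Then we can find in polynomial time an edge set of cost at most $c\cdot y$ that serves all the demands.*

*Proof.* Give the edges of $G'$ capacities $y$. Add the links with infinite capacity and zero cost. By Lemma 2.1(1) and the max-flow min-cut theorem, there is a unit $s$–$t$ flow. This flow costs at most $c\cdot y$, and hence so does a shortest $s$–$t$ path. By Lemma 2.1(2), the edges of $G'$ on that path serve all demands. ∎

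## 3 Frames for Minimal Cuts

We now prove Theorem 2, which partitions cuts of size $k$ into at most $N_k$ classes with frames of order $k$. Throughout this section, $H$ is fixed and all cuts have size $k$.

We enlarge a frame in two stages. Section 3.2 finds a path avoiding the current strands, and Section 3.3 extracts new strands from that path.

### 3.1 Structure of Minimal Cuts

For a cut $F$, define the *level* $\varphi_F(v)$ to be $0$ on $S_F$, $2$ on $T_F$, and $1$ elsewhere.

**Proposition 3.1.** *Let $e=(u,v)$ be an edge of $H$. If $e\in F$, then $\varphi_F(u)=0$ and $\varphi_F(v)=2$. Otherwise $\varphi_F(v)\le\varphi_F(u)$.*

*Proof.* If $e\in F$, minimality gives a simple $s$–$t$ path that meets $F$ only in $e$. Its two parts show that $u\in S_F$ and $v\in T_F$. If $e\notin F$, then $u\in S_F$ implies $v\in S_F$, and $v\in T_F$ implies $u\in T_F$. ∎

A *jump* of a family $\mathcal C$ is an auxiliary edge $(u,v)$ such that $\varphi_F(v)\le\varphi_F(u)$ for all $F\in\mathcal C$. Jumps do not belong to cuts, and levels are always computed in $H$.

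We use the following published result.

**Theorem 3.2 ([BCR18]).** *For every directed graph, source $s$ and integer $k\ge1$, there is a subgraph with all in-degrees at most $2^k$ that has the following property. After any set of at most $k$ edges is deleted, the same vertices are reachable from $s$ in the subgraph as in the graph.*

**Lemma 3.3.** *The following statements hold, as do their counterparts with $T$ in place of $S$.*

1. *Let $F_1,\dots,F_m$ be cuts and $x_1,\dots,x_m$ vertices such that $x_i\in S_{F_j}$ exactly when $i=j$. Then $m\le2^k$.*
2. *If $Y\subseteq V$ meets $S_F$ for every cut $F$ in a family, then we can find in polynomial time a subset of $Y$ of size at most $2^k$ that also meets all these sets.*

*Proof.* For (1), subdivide the edges of $H$ to remove parallel edges. Add a new vertex $z$ and the edges $(x_i,z)$. When $F_i$ fails, $z$ is reachable from $s$, but only through $(x_i,z)$. Hence the subgraph of Theorem 3.2 contains all $m$ of these edges, and $m\le 2^k$.

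For (2), take an inclusion-minimal $W\subseteq Y$ that meets all the sets. Each $w\in W$ has a cut $F_w$ with $S_{F_w}\cap W=\{w\}$. Now apply (1).

Reversing all edges gives the statements for $T$. ∎

Let $R$ be a strand and let $e$ be its edge in $F$. Define two sets:

- $A_F(R)$ consists of $s$, the tail of $e$, and the ends of all earlier edges.
- $B_F(R)$ consists of $t$, the head of $e$, and the ends of all later edges.

Then $A_F(R)\subseteq S_F$ and $B_F(R)\subseteq T_F$. For any two strands $R,R'$ of a family, the demands $(A_F(R),B_F(R'))$ are nested as $F$ ranges over the family.

**Lemma 3.4.** *Let $R_1,\dots,R_r$, with $r\ge1$, be a frame of $\mathcal C$ with edge set $D$, and let $F\in\mathcal C$. Let $Q$ be an $s$–$t$ path, in any supergraph of $H$, that avoids $F\cap D$. Then, for some $i,j$, the path $Q$ has a subpath from $A_F(R_i)$ to $B_F(R_j)$ that avoids $D$.*

*Proof.* Let $U$ consist of $s$, $t$ and the ends of the edges in $D$. Every vertex of $U$ lies in some $A_F(R_i)$ and has level $0$, or lies in some $B_F(R_j)$ and has level $2$.

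The path $Q$ starts at level $0$ and ends at level $2$. So it has a subpath from a vertex of $U$ of level $0$ to a vertex of $U$ of level $2$, with no internal vertex in $U$. If this subpath contained an edge of $D$, it would consist of that edge alone. By Proposition 3.1 the edge would belong to $F$, a contradiction. ∎

### 3.2 Finding a New Path

**Lemma 3.5.** *Suppose $\mathcal C$ has a frame of order $r<k$ with edge set $D$. In polynomial time we can partition $\mathcal C$ into at most $k^2$ subfamilies and find, for each subfamily, a simple $s$–$t$ path consisting of its jumps and edges of $H\setminus D$.*

*Proof.* If $r=0$, take any simple $s$–$t$ path in $H$. Assume that $r\ge1$.

Every $F\in\mathcal C$ has exactly $r$ edges in $D$, so it has an edge $e\notin D$. By minimality, some $s$–$t$ path of $H$ meets $F$ only in $e$. Lemma 3.4 gives a pair $(i,j)$ such that $H\setminus D$ serves $(A_F(R_i),B_F(R_j))$. Choose one such pair for each $F$, and partition $\mathcal C$ by these pairs.

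Fix a subfamily and construct the links of its nested demands. By Lemma 2.1(3), the links are jumps of the subfamily. Let $X$ be the set reachable from $s$ by links and edges of $H\setminus D$. If $t\notin X$, then $X$ separates a demand by Lemma 2.1(1). This is impossible, since $H\setminus D$ serves that demand and none of its edges leaves $X$. Hence $t\in X$. ∎

### 3.3 Turning a Path into Strands

Let $P$ be a simple $s$–$t$ path consisting of edges of $H$ and jumps of a family $\mathcal C$. We identify the vertices of $P$ with their positions $0,\dots,L$. A *hit* of $F$ is an edge of $P$ that belongs to $F$. Along $P$, the level $\varphi_F$ rises from $0$ to $2$ at every hit and increases nowhere else.

Put $K=6k\cdot8^k$. A *code* is an ordered binary tree in which every internal node has two children and carries one of $K$ symbols.

**Lemma 3.6.** *Let $p<q$, and let $\mathcal A\subseteq\mathcal C$ satisfy $\varphi_F(p)=0$ and $\varphi_F(q)=2$ for all $F\in\mathcal A$. In polynomial time we can give every $F\in\mathcal A$ a code, and assign distinct hits of $F$ in $P[p,q]$ to the leaves of its code, so that the following holds.*

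$(\ast)$ *Suppose $F$ and $F'$ have the same code, and a leaf is assigned the hit $e$ for $F$ and the hit $e'$ for $F'$. If $e'$ precedes $e$ on $P$, then both ends of $e'$ lie in $S_F$ and both ends of $e$ lie in $T_{F'}$.*

#### Details of the Algorithm

The procedure `split-path` takes $\mathcal A$ and $[p,q]$ as input. In its description and analysis, only hits in $P[p,q]$ are counted. Every $F\in\mathcal A$ has at least one.

A cut with exactly one hit receives the code consisting of a single leaf, and its hit is assigned to that leaf.

For every other cut $F$, let $\alpha_F$ be the head of its first hit and $\omega_F$ the tail of its last hit. Then $p<\alpha_F<\omega_F<q$, and

$$
\varphi_F=0\text{ on }[p,\alpha_F-1],\qquad \varphi_F(\alpha_F)=2,\qquad \varphi_F(\omega_F)=0,\qquad \varphi_F=2\text{ on }[\omega_F+1,q]. \tag{1}
$$

Call $Z_F=[\alpha_F,\omega_F]$ the *zone* of $F$. We process these cuts in four steps.

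**Step 1: Heights.** Write $F'\prec F$ if $Z_{F'}\subseteq Z_F$ and $\varphi_F$ is constant on $Z_{F'}$. This relation is transitive, and it is irreflexive by (1). The *height* of $F$ is the largest number of elements in a chain whose top element is $F$. Cuts of equal height are incomparable.

**Step 2: Groups.** For each height separately, choose points $y_1<y_2<\cdots$ greedily. Among the zones containing no point chosen so far, take one with the leftmost right end, and choose that right end. Stop when every zone contains a chosen point. The zones taken are pairwise disjoint.

Let $a(F)$ be the smallest $a$ with $y_a\in Z_F$. A *group* consists of the cuts with the same height and the same value of $a(F)$.

**Step 3: Splitting points.** Consider a group with common point $y=y_a$. For each of its cuts, $\alpha_F\in T_F\cap[p,y]$ and $\omega_F\in S_F\cap[y,q]$. Lemma 3.3(2) therefore gives sets $W_T\subseteq[p,y]$ and $W_S\subseteq[y,q]$, each of size at most $2^k$, that meet all the $T_F$ and all the $S_F$ of the group, respectively.

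Choose $\tau_F\in W_T\cap T_F$ and $\sigma_F\in W_S\cap S_F$. Comparing levels shows that $p<\tau_F<\sigma_F<q$. A *cell* consists of the cuts of one group that chose the same pair $(\tau,\sigma)$.

**Step 4: Recursion.** For each cell, run `split-path` on $[p,\tau]$ and on $[\sigma,q]$. Both intervals start at level $0$ and end at level $2$ for every cut of the cell. The code of $F$ has the two resulting codes as its left and right subtrees, with the same hits assigned to their leaves. Its root carries the symbol

$$\bigl(\text{height of }F,\ \ a(F)\bmod 3k,\ \ \text{rank of }\tau_F\text{ in }W_T,\ \ \text{rank of }\sigma_F\text{ in }W_S\bigr).$$

**Runtime analysis.** The two recursive intervals are disjoint, and each contains a hit of every cut in the cell. A cut therefore takes part in at most $2k-1$ calls. We make calls only for nonempty cells, and each call does polynomial work.

#### Analysis of `split-path`

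The analysis rests on two claims.

**Claim 3.7.** *Every height is at most $2^{k+1}$.*

**Claim 3.8.** *Let $F,F'$ have the same height, with $a(F')<a(F)$ and $a(F')\equiv a(F)\pmod{3k}$. Then there is a position $y^*$ with $\omega_{F'}<y^*<\alpha_F$.*

We first derive the lemma and then prove the claims.

*Proof of Lemma 3.6.* We use induction on $q-p$. By Claim 3.7, there are at most $2^{k+1}\cdot3k\cdot2^k\cdot2^k=K$ symbols. Distinct leaves receive distinct hits because the recursive intervals are disjoint. It remains to check $(\ast)$.

If the common code is a single leaf, each of the two cuts has level $0$ up to its hit and level $2$ after it. This gives $(\ast)$.

Otherwise the two cuts have the same root symbol. If they are in the same group, they are in the same cell, and $(\ast)$ follows by induction.

If they are in different groups, they have the same height and congruent values of $a$. By Claim 3.8, some position $y^*$ lies strictly between their zones. All hits of the cut with the earlier zone have both ends in $[p,y^*]$, where the other cut has level $0$ by (1). All hits of the cut with the later zone have both ends in $[y^*,q]$, where the other cut has level $2$. This again gives $(\ast)$. ∎

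*Proof of Claim 3.7.* Let $F_1\prec\dots\prec F_m$ be a chain. For $j\ge2$, let $\lambda_j$ be the constant value of $\varphi_{F_j}$ on $Z_{F_{j-1}}$. This is also its value on every $Z_{F_i}$ with $i<j$. Put

$$I_1=\{1\}\cup\{j\ge2:\lambda_j\ne0\},\qquad I_2=\{j\ge2:\lambda_j=0\}.$$

For $i\in I_1$, set $x_i=\omega_{F_i}\in S_{F_i}$. Consider $i<j$ in $I_1$. Since $\varphi_{F_j}$ is nonzero on $Z_{F_i}$, we have $x_i\notin S_{F_j}$ and $x_j\notin Z_{F_i}$. The position $x_j$ is the right end of a zone containing $Z_{F_i}$, so $x_j>\omega_{F_i}$. By (1), $x_j\notin S_{F_i}$. Lemma 3.3(1) now gives $|I_1|\le2^k$.

For $i\in I_2$, set $x_i=\alpha_{F_i}\in T_{F_i}$. Consider $i<j$ in $I_2$. Since $\varphi_{F_j}$ is zero on $Z_{F_i}$, we have $x_i\notin T_{F_j}$ and $x_j\notin Z_{F_i}$. Hence $x_j<\alpha_{F_i}$, and $x_j\notin T_{F_i}$ by (1). Lemma 3.3(1) for $T$ gives $|I_2|\le2^k$. ∎

*Proof of Claim 3.8.* Suppose $F'$ has $h\le k$ hits. Its zone contains $h-2$ of them, which divide the zone into $h-1$ stretches. On each stretch, $\varphi_{F'}$ is non-increasing and changes at most twice. So $\varphi_{F'}$ changes at most $3k-4$ times within $Z_{F'}$.

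Write $a=a(F')$, and suppose $Z_{F'}$ contains $y_a,\dots,y_{a+b}$. It then contains the $b$ disjoint zones whose right ends were chosen as $y_{a+1},\dots,y_{a+b}$. These zones belong to cuts of the same height as $F'$, so $\varphi_{F'}$ is constant on none of them. Hence $b\le3k-4$.

Take $y^*=y_{a(F)-1}$. Its index is at least $a+3k-1$, so $y^*>\omega_{F'}$. The minimality of $a(F)$ gives $y^*<\alpha_F$. ∎

### 3.4 Concluding the Bound on the Number of Classes

*Proof of Theorem 2.* Start with the frame of order $0$. Suppose a family has a frame of order $r<k$ with edge set $D$. Apply Lemma 3.5. For each resulting subfamily and its path $P$, apply Lemma 3.6 with $[p,q]=[0,L]$, and partition the subfamily by codes.

Fix one part, whose code has $\ell$ leaves. For each leaf, list the distinct hits assigned to it in their order along $P$. By $(\ast)$ and Proposition 3.1, this list is a strand of the part.

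These $\ell$ strands avoid $D$, because $P$ does. They are also pairwise edge-disjoint. Indeed, suppose an edge assigned to one leaf for a cut $F$ also lay on the strand of a second leaf. It would then be the unique edge of $F$ on that strand. So it would be assigned to both leaves for $F$, contrary to Lemma 3.6.

The old strands remain strands of the part, which therefore has a frame of order $r+\ell$. Each cut has one edge on each strand, so $r+\ell\le k$. We continue until every part has a frame of order $k$.

To count the classes, note that there are at most $(4K)^{\ell-1}$ codes with $\ell$ leaves, by the usual bound on Catalan numbers. Let $M(r)$ be the largest number of final classes arising from a family with a frame of order $r$. Then $M(k)=1$ and

$$M(r)\le k^2\sum_{\ell=1}^{k-r}(4K)^{\ell-1}M(r+\ell).$$

Downward induction gives $M(r)\le(8K)^{k-r}$, since the right-hand side is at most

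$$k^2(8K)^{k-r-1}\sum_{\ell\ge1}2^{-(\ell-1)}=2k^2(8K)^{k-r-1}\le(8K)^{k-r}.$$

Thus $M(0)\le(8K)^k=N_k$. Every cut goes through at most $k$ rounds, and only nonempty parts are processed. The running time is therefore polynomial. ∎

## 4 Approximating the Bulk-Robust Path

This section proves Theorem 1, which asks for a feasible solution of cost at most $(1+k^5N_k)\cdot\mathrm{LP}$. Let $x$ be an optimal solution of the relaxation. Let $\Omega_r$ be the family of all subsets of scenarios that have size at most $r$. For every $F\in\Omega_k$, the graph $G\setminus F$ carries a unit $s$–$t$ flow within the capacities $x$.

### 4.1 Details of the Algorithm

The algorithm `robust-path` builds spanning subgraphs $H_0\subseteq H_1\subseteq\dots\subseteq H_k$. It maintains the invariant that $H_r\setminus F$ has an $s$–$t$ path for every $F\in\Omega_r$. The edges of $H_0$ form a shortest $s$–$t$ path.

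In phase $r\ge1$, let $\mathcal C_r$ consist of those $F\in\Omega_r$ for which $H_{r-1}\setminus F$ has no $s$–$t$ path. By the invariant, each such $F$ has size $r$, and none of its proper subsets disconnects $t$ from $s$. So $F$ is a cut of $H_{r-1}$.

Apply Theorem 2 to $\mathcal C_r$. For each class, with frame $R_1,\dots,R_r$ and edge set $D$, do the following.

1. For each $F$ in the class, decompose a unit flow in $G\setminus F$, within the capacities $x$, into paths and cycles. Discard the cycles. Lemma 3.4 associates a pair $(i,j)$ with each path. The *type* of $F$ is a pair whose paths carry at least $1/r^2$ units of flow.
2. For each type $(i,j)$, apply Lemma 2.2 in $G\setminus D$ with $y=r^2x$. The demands are the pairs $(A_F(R_i),B_F(R_j))$ for the cuts $F$ of this type.

Obtain $H_r$ by adding all the resulting edges to $H_{r-1}$. The output is $H_k$.

**Runtime analysis.** If $|\Omega|\le2^k$, we instead return the union over $F\in\Omega$ of a shortest $s$–$t$ path in $G\setminus F$. This costs at most $2^k\cdot\mathrm{LP}$, which is within the claimed bound. Otherwise $|\Omega_k|\le2^k|\Omega|\le|\Omega|^2$. All the families above then have polynomial size, and the algorithm runs in polynomial time.

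### 4.2 Approximation Guarantee of `robust-path`

**Lemma 4.1.** *Phase $r$ maintains the invariant and adds edges of cost at most $r^4N_r\cdot\mathrm{LP}$.*

*Proof.* Let $F$ have type $(i,j)$, and let $X$ separate $(A_F(R_i),B_F(R_j))$. Every flow path associated with $(i,j)$ has a subpath that avoids $D$ and goes from $A_F(R_i)$ to $B_F(R_j)$. This subpath leaves $X$. Hence

$$x(\delta^+(X)\setminus D)\ge1/r^2.$$

So Lemma 2.2 applies, and it returns edges of cost at most $r^2\cdot\mathrm{LP}$. There are at most $N_r$ classes, each with at most $r^2$ types. This proves the cost bound.

The cut $F$ has $r$ edges, one on each strand, so $F\subseteq D$. The returned edges therefore contain a path that avoids $F$ and goes from $A_F(R_i)\subseteq S_F$ to $B_F(R_j)\subseteq T_F$. Together with $H_{r-1}\setminus F$, this path connects $s$ to $t$. ∎

*Proof of Theorem 1.* Since $\Omega\subseteq\Omega_k$, the output is feasible. The path $H_0$ costs at most $\mathrm{LP}$. By Lemma 4.1, the total cost is at most

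$$\Bigl(1+\sum_{r=1}^k r^4N_r\Bigr)\mathrm{LP}\le(1+k^5N_k)\,\mathrm{LP}.\qquad ∎$$

## 5 Hardness of the Bulk-Robust Path Problem

We prove Theorem 3 by a reduction from Label Cover. An instance of that problem consists of a simple bipartite graph $(U\cup W,\mathcal E)$, finite label sets, and a nonempty relation $\pi_{uw}$ between labels for each edge $uw$. A labeling satisfies $uw$ if the labels of $u$ and $w$ are related by $\pi_{uw}$.

We use the standard consequence of the PCP theorem and parallel repetition, applied to formulas in which each variable occurs five times.

**Theorem 5.1 ([ALMSS98, Fei98, Raz98]).** *There is a $\gamma>0$ such that, for every fixed $\ell\ge1$, it is NP-hard to distinguish the following cases for Label Cover instances of maximum degree at most $5^\ell$.*

- *YES: some labeling satisfies all edges.*
- *NO: every labeling satisfies at most a $2^{-\gamma\ell}$ fraction of the edges.*

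**Reduction from Label Cover.** Put $d=5\ell+1$. Greedy coloring partitions $\mathcal E$ into at most $2\cdot25^\ell\le2^d$ induced matchings. Index them as $M_\theta$ for $\theta\in\{0,1\}^d$, allowing empty matchings. The graph $G$ has the following parts.

- For each $u\in U$ and label $a$, there is an edge $u\to(u,a)$ of cost $\deg u$. For each $w\in W$ and label $b$, there is an edge $(w,b)\to w$ of cost $\deg w$. All other edges have cost zero.
- There is an edge $(u,a)\to(w,b)$ whenever $uw\in\mathcal E$ and $(a,b)\in\pi_{uw}$.
- For each matching $M_\theta=\{u_1w_1,\dots,u_mw_m\}$, there are two new paths $p_0\to\dots\to p_{m+1}$ and $q_0\to\dots\to q_{m+1}$. There are also edges $p_i\to u_i$ and $w_i\to q_i$ for $1\le i\le m$.
- A complete binary out-tree of depth $d$ has root $s$, and its leaves are the vertices $p_0$ of the $2^d$ matchings. A complete binary in-tree of depth $d$ has root $t$, and its leaves are the vertices $q_{m+1}$.

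This graph is acyclic. For the edge $u_iw_i$ of $M_\theta$, create a scenario consisting of:

- the $d$ out-tree edges that branch off the path from $s$ to the vertex $p_0$ of $M_\theta$;
- the $d$ in-tree edges that join the path from the vertex $q_{m+1}$ of $M_\theta$ to $t$;
- the edges $p_i\to p_{i+1}$ and $q_{i-1}\to q_i$.

The width is $2d+2=10\ell+4$. We may assume that every solution contains all zero-cost edges. A solution is then specified by the lists $\Lambda(z)$, for $z\in U\cup W$, of labels whose edges it buys.

**Lemma 5.2.** *A solution is feasible if and only if, for every $uw\in\mathcal E$, the set $\Lambda(u)\times\Lambda(w)$ meets $\pi_{uw}$.*

*Proof.* Under the scenario of $u_iw_i$, the vertices of $U$ reachable from $s$ are $u_1,\dots,u_i$. The vertices of $W$ that reach $t$ are $w_i,\dots,w_m$. Every surviving $s$–$t$ path therefore contains a subpath

$$u_j\to(u_j,a)\to(w_{j'},b)\to w_{j'}\qquad\text{with } j\le i\le j'.$$

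Since $M_\theta$ is an induced matching, $j=j'=i$. Conversely, any such subpath from $u_i$ to $w_i$ extends to a surviving $s$–$t$ path. ∎

*Proof of Theorem 3.* A YES instance has a solution of cost $2|\mathcal E|$, obtained by buying one label at each vertex.

Now consider any feasible solution, and write its cost as

$$\sum_{uw\in\mathcal E}\bigl(|\Lambda(u)|+|\Lambda(w)|\bigr)=2C|\mathcal E|.$$

Choose a label uniformly and independently from each nonempty list. By Lemma 5.2, the edge $uw$ is satisfied with probability at least

$$\frac1{|\Lambda(u)|\,|\Lambda(w)|}\ge\frac4{(|\Lambda(u)|+|\Lambda(w)|)^2}.$$

By convexity, the expected fraction of satisfied edges is at least $1/C^2$. In a NO instance we therefore have $C\ge2^{\gamma\ell/2}$.

For $k\ge14$, take $\ell=\lfloor(k-4)/10\rfloor$, which is at least $k/23$. The theorem follows with $\varepsilon=\gamma/47$. ∎

## 6 Implications to Other Failure Models and to Flow-Augmentation

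*Proof of Corollary 1.* Replace each undirected edge $e=\{u,v\}$ by a new directed edge $a_e\to b_e$ of the same cost. Add zero-cost edges from $u$ and $v$ to $a_e$, and from $b_e$ to $u$ and $v$. The edge $a_e\to b_e$ takes the place of $e$ in all scenarios.

To handle the failure of a vertex other than $s$ and $t$, split it into an entry vertex and an exit vertex joined by a zero-cost edge. Let this edge fail instead of the vertex.

Both transformations preserve feasibility, cost and width, so Theorem 1 applies. ∎

*Proof of Corollary 2.* By Menger's theorem, a solution to the $(p,q)$-flexible problem is exactly a subgraph that survives every set $F_1\cup F_2$, where $F_1$ consists of at most $q$ unsafe edges and $|F_2|\le p-1$. These scenarios have width at most $p+q-1$.

For preservers, list all sets of at most $k$ edges whose failure leaves an $s$–$t$ path in $G$. In both cases, apply Corollary 1. ∎

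*Proof of Corollary 3.* For each $1\le r\le k$, apply Theorem 2 to all cuts of size $r$. For each class, let $J$ be the set of all its jumps. For a cut $F$ in the class, no jump leaves $S_F$. So $F$ still disconnects $t$ from $s$ in $H+J$.

Consider a strand $(u_1,v_1),\dots,(u_m,v_m)$ of the class. By Definition 1.2, the pairs $(s,u_1)$, $(v_i,u_{i+1})$ for $i<m$, and $(v_m,t)$ are jumps. They complete the strand to an $s$–$t$ walk in $H+J$.

The $r$ walks obtained from the frame share no edge of $H$. Hence at least $r$ edges are needed to disconnect $t$ from $s$ in $H+J$, and $F$ is a minimum cut. ∎

## 7 Open Problems

Theorems 1 and 3 establish a constant ratio for every fixed width and show that this ratio must grow exponentially. They leave a gap in the exponent. In our proof, the quadratic exponent arises because the bound $2^k$ of Lemma 3.3 is paid again for each new strand.

**Question 7.1.** Does the directed bulk-robust path problem have a $2^{O(k)}$-approximation?

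The heights and groups of Section 3.3 are computed from an explicit list of cuts. Parameterized applications of Corollary 3 would require working without that list.

**Question 7.2.** Can a family of $2^{O(k^2)}$ sets as in Corollary 3 be computed in time $2^{O(k^2)}n^{O(1)}$?

Finally, our argument uses a single sink in an essential way, through the sets $T_F$.

**Question 7.3.** Suppose $s$ must reach every vertex under every scenario. Is there an approximation ratio that depends only on the width?

## Appendix (Pseudocodes)

```text
split-path(A, p, q)
  give every cut with one hit in P[p,q] the single-leaf code
  compute the zones and heights of the remaining cuts
  for each height:
      choose y_1 < y_2 < ... greedily and form the groups
      for each group:
          compute W_T and W_S and form the cells
          for each cell, with splitting points tau and sigma:
              run split-path(cell, p, tau) and split-path(cell, sigma, q)
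              join the two codes of each cut under its root symbol

build-frames(C, frame)
  if the frame has one strand per edge of a cut: output (C, frame)
  else, for each subfamily C' and path P given by Lemma 3.5:
      run split-path(C', 0, length of P)
      for each code that occurs:
          form one new strand per leaf
          run build-frames(cuts with this code, frame + new strands)

robust-path(G, c, s, t, Omega)
  if |Omega| <= 2^k: return the union of one shortest path per scenario
  x := an optimal LP solution;  H := a shortest s-t path
  for r = 1, ..., k:
      C := the size-r subsets of scenarios that disconnect t from s in H
      compute the classes and frames by build-frames(C, empty frame)
      for each class and each type (i,j):
          serve the nested demands by Lemma 2.2, avoiding the frame's edges
      add all the edges found to H
  return H
```
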